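\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem{quest}{Question}

\newcommand{\F}{\mathcal{F}}

\title{Recognizing single-bend graphs:\\a short hardness proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A single-bend graph is the edge-intersection graph of a set of paths in the plane grid with at most one bend each. Heldt, Knauer and Ueckerdt proved that recognizing these graphs is NP-complete. We give a short, self-contained proof of their theorem. The only gadget is the subdivided claw, and the only geometric tools are two observations about intervals on a line. The proof also shows that the problem is hard for bipartite $2$-degenerate graphs of girth at least six, and that it stays hard if only L-shaped paths are allowed.
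\end{abstract}

\section{Introduction}\label{sec:int}

The study of \emph{edge-intersection graphs of paths on a grid} (EPG graphs) goes back to Golumbic, Lipshteyn and Stern~\cite{GLS}. An EPG representation of a graph $G$ gives each vertex $v$ a path $P(v)$ in the plane grid, so that two paths have a common grid-edge exactly when their vertices are adjacent. The least $k$ for which this can be done with at most $k$ bends per path is the \emph{bend-number} $b(G)$. The graphs with $b(G)=0$ are the interval graphs, which are recognizable in linear time~\cite{BL}. Those with $b(G)\leq 1$ are the \emph{single-bend graphs}, or $B_1$-EPG graphs. Heldt, Knauer and Ueckerdt~\cite{HKU} obtained the first hardness result on EPG graphs: SINGLE-BEND-RECOGNITION, the problem of deciding whether $b(G)\leq 1$, is NP-complete. The purpose of this paper is a simpler proof of that theorem.

\subsubsection*{Comparing reductions}

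The original proof reduces from ONE-IN-THREE 3-SAT and works with subgraphs whose representations are rigid. It relies on the classification of the representations of an induced $4$-cycle from~\cite{GLS} and on a known description of the representations of $K_{2,4}$. It then analyzes the representations of the octahedron and of a clause gadget on $13$ vertices that contains it.

Later proofs for subclasses also use rigid subgraphs. Cameron, Chaplick and Ho\`ang~\cite{CCH} treat representations in which some of the four shapes $\llcorner,\ulcorner,\lrcorner,\urcorner$ are forbidden. They use $C_4$, $K_{2,3}$ or a further graph on six vertices, depending on the shapes. Bornstein, Golumbic, Santos, Souza and Szwarcfiter~\cite{BGSSS} treat representations with the Helly property, again with the help of $C_4$ and $K_{2,4}$. For two bends, NP-completeness is due to Pergel and Rz\k{a}\.{z}ewski~\cite{PR}.

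We borrow one idea from each of three of these papers.
\begin{itemize}
 \item From~\cite{HKU}: all variables are joined to one truth-vertex, and the direction of the edge-intersection with it is the truth value.
 \item From~\cite{CCH}: among pairwise non-adjacent neighbors of a vertex, all but four have a segment inside the path of that vertex.
 \item From~\cite{PR}: reduce from NOT-ALL-EQUAL 3-SAT, and replicate the formula so that some copy avoids a bounded number of exceptional positions. There this is called the ``quantitative trick''.
\end{itemize}
What we add is a clause gadget that is just a tree on seven vertices, and a second round of replication, applied to the clauses. Together they make all rigid subgraphs unnecessary, so no representations have to be classified. The price is a larger constant factor in the size of the graph.

\subsubsection*{Our Results}

\begin{itemize}
 \item In Section~\ref{sec:rec} we prove that SINGLE-BEND-RECOGNITION is NP-complete (Theorem~\ref{thm:main}). The only result we import is the NP-completeness of $2$-coloring $3$-uniform hypergraphs.
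 \item The same reduction works for every class between the L-shaped and the single-bend graphs, and for bipartite $2$-degenerate inputs of girth at least six (Corollary~\ref{cor:sandwich}). In particular it gives the NP-hardness of recognizing the classes studied in~\cite{CCH} and the Helly single-bend graphs of~\cite{BGSSS}.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

We view a grid path as a non-empty set of grid-edges. Thus paths that only cross or touch are \emph{disjoint}, and two paths \emph{overlap} if they have a common grid-edge. A \emph{segment} of a path is a maximal straight subpath. In a \emph{single-bend representation} each path has at most one horizontal and at most one vertical segment.

Given such a representation, call a neighbor $w$ of $v$ an \emph{inner neighbor} of $v$ if some segment of $P(w)$ is contained in $P(v)$. Part~(i) of the next lemma is the observation from~\cite{CCH} mentioned above.

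\begin{lem}\label{lem:inner}
 In every single-bend representation of a triangle-free graph the following holds for each vertex $v$.
 \begin{enumerate}[label=(\roman*)]
  \item All but at most four neighbors of $v$ are inner neighbors of $v$.
  \item If $w$ is a neighbor of $v$ and a segment $s$ of $P(w)$ is contained in $P(v)$, then for every neighbor $z\neq v$ of $w$ all grid-edges of $P(z)\cap P(w)$ are perpendicular to $s$.
 \end{enumerate}
\end{lem}

\begin{proof}
 (i) Mark the first and the last grid-edge of each segment of $P(v)$. The neighbors of $v$ have pairwise disjoint paths, so at most four of these paths contain a marked grid-edge. For any other neighbor $w$, a segment of $P(w)$ overlaps a segment of $P(v)$ and avoids both of its marked grid-edges. Hence it is contained in that segment.

 (ii) Since $z$ is not adjacent to $v$, the path $P(z)$ avoids $s$. The rest of $P(w)$ is perpendicular to $s$.
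\end{proof}

\section{Complexity}\label{sec:rec}

A single-bend representation of $G$ is determined by the at most $3|V(G)|$ ends and bends of its paths. Replacing the $x$-coordinates of these points by their ranks, and likewise the $y$-coordinates, does not change which paths overlap. This gives a certificate of polynomial size, so SINGLE-BEND-RECOGNITION is in NP.

We reduce from MONOTONE NOT-ALL-EQUAL 3-SAT. Here a \emph{formula} $\F$ is a list of \emph{clauses}, each consisting of three distinct variables, without negations. It is \emph{satisfiable} if the variables can be set true or false so that every clause contains a true and a false variable. Deciding this is the same as deciding whether a $3$-uniform hypergraph is $2$-colorable, which is NP-complete by a theorem of Lov\'asz~\cite{Lov}; see also~\cite{DD}.

\subsection{Clause Gadgets}

Our clause gadget is the \emph{spider}, the claw $K_{1,3}$ with each edge subdivided once. It has a \emph{center} $c$, three \emph{knees} adjacent to $c$, and at each knee a pendant vertex, its \emph{foot}. The following lemma is essentially the classical fact that the spider is not an interval graph~\cite{LB}.

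\begin{lem}\label{lem:spider}
 In a single-bend representation of the spider, the grid-edges that belong to two paths are neither all horizontal nor all vertical.
\end{lem}

\begin{proof}
 Suppose they are all horizontal. Then the horizontal segments of the three knees overlap the horizontal segment of $P(c)$, so they lie on one grid-line. As they are pairwise disjoint, the middle one is contained in $P(c)$. The path of the corresponding foot overlaps this segment and hence $P(c)$, a contradiction. The vertical case is symmetric.
\end{proof}

\subsection{The reduction}

Given a formula $\F$, take $5$ copies of it on disjoint sets of variables, and repeat every clause $13$ times. Let $x_1,\ldots,x_n$ be the variables and $C_1,\ldots,C_m$ the clauses of the resulting formula $\F'$. Clearly $\F'$ is satisfiable if $\F$ is. The graph $G_\F$ is defined as follows; see Figure~\ref{fig:red}.
\begin{enumerate}
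 \item Each variable $x_i$ is a vertex.
 \item One vertex $T$ is adjacent to all variables.
 \item For each clause $C_k$ there is a spider $S_k$, whose three knees are joined by a matching to the three variables of $C_k$.
\end{enumerate}
The knees together with $T$ form one class of a bipartition of $G_\F$. In particular Lemma~\ref{lem:inner} applies to $G_\F$.

\begin{figure}[htb]
 \centering
 \begin{tikzpicture}[scale=0.72,font=\small,v/.style={circle,fill,inner sep=1.5pt}]
  \node[v,label=below:{$T$}] (T) at (1.6,0) {};
  \node[v,label=above:{$c$}] (c) at (1.6,4) {};
  \node[v,label=left:{$x_i$}] (x1) at (0,1.2) {};
  \node[v,label=left:{$x_{i'}$}] (x2) at (1.6,1.2) {};
  \node[v,label=right:{$x_j$}] (x3) at (3.2,1.2) {};
  \foreach \a/\b in {1/0,2/1.6,3/3.2}{
   \node[v] (u\a) at (\b,2.7) {};
   \node[v] (w\a) at (\b+0.7,2.3) {};
   \draw[gray] (T)--(x\a)--(u\a);
   \draw[thick] (c)--(u\a)--(w\a);
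  }
 \end{tikzpicture}
 \hfill
 \begin{tikzpicture}[scale=0.52,font=\small]
  \draw[gray,very thick] (0,7)--(0,0)--(12,0);
  \draw[gray] (2.8,0.18)--(2,0.18)--(2,7);
  \draw[gray] (8.3,0.18)--(7.5,0.18)--(7.5,7);
  \draw[gray] (0.18,2.8)--(0.18,2)--(12,2);
  \draw[thick] (2.18,5.3)--(2.18,4.5)--(6.2,4.5);
  \draw[thick] (7.68,5.3)--(7.68,4.5)--(11.6,4.5);
  \draw[thick] (5.3,2.18)--(4.5,2.18)--(4.5,6.3);
  \draw[line width=1.8pt] (4.7,5.5)--(4.7,4.7)--(10.7,4.7);
  \draw[very thick,densely dotted] (2.18,4.3)--(3,4.3);
  \draw[very thick,densely dotted] (10.8,4.3)--(11.6,4.3);
  \draw[very thick,densely dotted] (4.3,2.18)--(4.3,3);
  \node[below] at (10.8,0) {$P(T)$};
  \node[above] at (2,7) {$P(x_i)$};
  \node[above] at (7.5,7) {$P(x_{i'})$};
  \node[below] at (10.8,2) {$P(x_j)$};
  \node[above] at (9.5,4.7) {$P(c)$};
 \end{tikzpicture}
 \caption{Left: one spider of $G_\F$ with its variables and $T$. Right: their paths when $x_i,x_{i'}$ are true and $x_j$ is false. The center is bold, the knees are black and the feet are dotted. Overlapping segments are drawn slightly apart.}
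 \label{fig:red}
\end{figure}

\begin{thm}\label{thm:main}
 SINGLE-BEND-RECOGNITION is NP-complete.
\end{thm}

\begin{proof}
 We have seen that the problem is in NP, and $G_\F$ can be built in polynomial time. We show that $b(G_\F)\leq 1$ if and only if $\F$ is satisfiable.

 \medskip
 \noindent\emph{From a representation to an assignment.}
 Fix a single-bend representation of $G_\F$. By Lemma~\ref{lem:inner}(i), in one of the $5$ copies of $\F$ all variables are inner neighbors of $T$. For each variable $x$ of this copy choose a segment of $P(x)$ contained in $P(T)$. Set $x$ true if this segment is horizontal and false if it is vertical.

 Consider a clause of this copy. By Lemma~\ref{lem:inner}(i), each of its three variables has at most four neighbors that are not inner. So among the $13$ spiders of the clause there is one, $S$, in which every knee is an inner neighbor of its variable.

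 Suppose that all three variables are true. Let $u$ be a knee of $S$ and $x$ its variable. By Lemma~\ref{lem:inner}(ii), $P(u)$ overlaps $P(x)$ only vertically. Hence the segment of $P(u)$ contained in $P(x)$ is vertical. By Lemma~\ref{lem:inner}(ii) again, $P(u)$ overlaps the paths of the center and of its foot only horizontally. Every edge of $S$ contains a knee, so this contradicts Lemma~\ref{lem:spider}. By symmetry the three variables are not all false either. Thus $\F$ is satisfiable.

 \medskip
 \noindent\emph{From an assignment to a representation.}
 Fix a satisfying assignment of $\F'$, and give each knee the truth value of its variable. We draw the picture in Figure~\ref{fig:red}, giving each spider a row and a column of its own. Put $N=m+2$ and $R=(n+1)N$. Let $L(p,q;a,b)$ be the path that has its bend at $(p,q)$ and extends $a$ units to the right and $b$ units upwards.

 For a spider $S_k$, let $i\leq i'$ be the smallest and largest index of a true variable in $C_k$, and $j\leq j'$ the smallest and largest index of a false one. Every variable of $C_k$ has one of these indices. Put $p_k=iN+k$ and $q_k=jN+k$, and use the following paths.
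 \begin{center}
  \begin{tabular}{l|l}
   vertex & path\\
   \hline
   $T$ & $L(0,0;R,R)$\\
   true variable $x_h$ & $L(hN,0;1,R)$\\
   false variable $x_h$ & $L(0,hN;R,1)$\\
   center of $S_k$ & $L(p_k,q_k;(i'-i)N+1,(j'-j)N+1)$\\
   knee of $S_k$ at a true variable $x_h$ & $L(hN,q_k;k+2,1)$\\
   knee of $S_k$ at a false variable $x_h$ & $L(p_k,hN;1,k+2)$
  \end{tabular}
 \end{center}
 A foot is represented by a single grid-edge of the long segment of its knee: the one at the bend if $h\in\{i,j\}$, and the one at the far end otherwise.

 Since $p_k\equiv q_k\equiv k \pmod N$, the numbers $p_k$ are distinct and not divisible by $N$, and the same holds for the $q_k$. All of them lie between $0$ and $R-1$. So the horizontal segments lie on the following distinct grid-lines.
 \begin{itemize}
  \item The line $y=0$ carries $[0,R]$ for $T$ and, inside it, pairwise disjoint unit segments for the true variables.
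  \item For a false variable $x_h$, the line $y=hN$ carries $[0,R]$ for $x_h$ and, inside it, pairwise disjoint unit segments $[p_k,p_k+1]$ for the knees at $x_h$.
  \item The line $y=q_k$ carries $[iN+k,\,i'N+k+1]$ for the center of $S_k$, and $[hN,\,hN+k+2]$, $h\in\{i,i'\}$, for its one or two true knees. Both overlap the segment of the center, and they are disjoint from each other because $k+2\leq N$. The only other segments on this line are those of their feet, namely $[iN,\,iN+1]$ and, if $i'\neq i$, $[i'N+k+1,\,i'N+k+2]$. Each foot overlaps only its own knee.
 \end{itemize}
 Thus the horizontal overlaps give exactly the edges from $T$ to the true variables, from the false variables to their knees, and from the true knees to their centers and feet. The construction is symmetric under exchanging the two coordinates together with the two truth values. Hence the vertical overlaps give exactly the remaining edges of $G_\F$.
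\end{proof}

Call a graph \emph{L-shaped} if it has a single-bend representation in which every path is straight or has the shape $\llcorner$.

\begin{cor}\label{cor:sandwich}
 Let $\mathcal{G}$ be a class of single-bend graphs that contains all L-shaped graphs. Then recognizing $\mathcal{G}$ is NP-hard, even for bipartite $2$-degenerate graphs of girth at least six.
\end{cor}

\begin{proof}
 By the proof above, $G_\F$ is L-shaped if $\F$ is satisfiable and is not a single-bend graph otherwise. It is bipartite. It has no $4$-cycle, since any two vertices among $T$ and the knees have at most one common neighbor. Deleting first the feet and then the knees removes only vertices of degree at most $2$ and leaves a forest, so $G_\F$ is $2$-degenerate.
\end{proof}

In a representation of a triangle-free graph no three paths pairwise overlap, so the Helly property holds automatically. Hence $G_\F$ is also a Helly single-bend graph if and only if $\F$ is satisfiable.

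\begin{rem}
 The first half of the proof of Theorem~\ref{thm:main} never uses that the two segments of a path meet. It therefore applies to \emph{$2$-track graphs}, where every vertex has one interval on each of two lines: choose integer endpoints, replace each interval $[a,b]$ by $[2a,2b+1]$, and take the coordinate axes as the two lines. Every single-bend graph is a $2$-track graph, as one sees by concatenating all rows and all columns. So the reduction also reproves the theorem of Gy\'arf\'as and West~\cite{GW} that recognizing $2$-track graphs is NP-hard.
\end{rem}

\section{Open Problems}\label{sec:ope}

Lemma~\ref{lem:inner}(i) holds for $k$-bend representations with $2k+2$ in place of four. Part~(ii) does not, because a path with more bends has several segments in one direction. To our knowledge the following question from~\cite{HKU} is still open.

\begin{quest}
 Is it NP-hard to decide whether $b(G)\leq k$ for each fixed $k\geq 3$?
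\end{quest}

Replication creates vertices of large degree, and every spider lies on a $6$-cycle through $T$.

\begin{quest}
 Is SINGLE-BEND-RECOGNITION NP-hard for graphs of bounded maximum degree? Is it NP-hard for graphs of girth at least $g$, for each fixed $g$?
\end{quest}

\end{document}
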